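# A short proof that the partial rigidity rates of substitutions are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radić proved that the partial rigidity rates of primitive constant length substitutions are dense in $[0,1]$. We give a short proof by counting the places where two overlapping substitution words agree. The same count shows that every rational number in $(0,1)$ is such a rate. We also give a direct proof of his formula for the rate of a strongly $q$-additive sequence. The only result we quote is the unique ergodicity of primitive substitutions.

## 1. Introduction

Let $(X,\mu,S)$ be a probability preserving system. A number $c\ge 0$ is a *constant of partial rigidity* along an increasing sequence $(t_r)$ of positive integers if
$$\liminf_{r\to\infty}\mu(A\cap S^{-t_r}A)\ge c\,\mu(A)\quad\text{for every measurable } A. \tag{1}$$
The *partial rigidity rate* is the supremum of these constants over all such sequences.

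A substitution $\sigma$ of constant length $q\ge2$ maps each letter of a finite alphabet to a word of length $q$. It is *primitive* if, for some $r$, every word $\sigma^r(a)$ contains every letter. A word is *legal* if it occurs in some $\sigma^r(a)$. The subshift $X_\sigma$ consists of the two-sided sequences whose finite subwords are all legal, and $S$ is the shift. We write $[w]$ for the set of $x\in X_\sigma$ in which $w$ occurs at position $0$. We use one classical result ([4]; see [5, Chapter 5]).

**Fact.** *If $\sigma$ is primitive, then $X_\sigma$ has a unique invariant probability measure $\mu$. The frequency of a word $w$ in a legal word $v$ tends to $\mu([w])$ as the length of $v$ tends to infinity.*

Write $\delta_\sigma$ for the rate of $(X_\sigma,\mu,S)$.

### Previous results

Dekking and Keane [1] essentially proved that $\delta_\sigma>0$. Donoso, Maass and Radić [2, Theorems C and 7.1] used Kakutani–Rokhlin partitions to prove that, in constant length, $\delta_\sigma=\sup_{t\ge1}\mu\{x:x_0=x_t\}$. They found substitutions with rates $2/3$ and $(\ell-1)/(\ell+1)$ for $\ell\ge6$, and asked whether the rates are dense [2, Question 7.20]. Radić answered this question.

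**Theorem 1** ([6, Theorem 1.1]). *The rates $\delta_\sigma$ of primitive constant length substitutions are dense in $[0,1]$.*

His proof, the only one I know of, goes through his second main theorem. Let $\mathbb N=\{0,1,2,\dots\}$. A function $f:\mathbb N\to\mathbb N$ is *strongly $q$-additive* if $f(0)=0$ and $f(n)$ is the sum of the values of $f$ at the base-$q$ digits of $n$. Given such an $f$ and an integer $M\ge2$, put
$$u_n=f(n)\bmod M,\qquad \gamma(t)=\lim_{L\to\infty}\frac1L\,\#\{0\le n<L: u_n=u_{n+t}\}.$$
Let $X_{f,M}$ be the set of two-sided sequences whose finite subwords all occur in $u=u_0u_1u_2\cdots$.

**Theorem 2** ([6, Theorem 1.2]). *The subshift $X_{f,M}$ is uniquely ergodic. For each $t\ge1$, the limit $\gamma(t)$ exists and is the largest constant of partial rigidity along $(tq^r)_{r\ge0}$. The partial rigidity rate is $\sup_{t\ge1}\gamma(t)$.*

In [6], Theorem 2 is derived from the results of [2], a recognizability theorem, and Frid's formula for word frequencies. Theorem 1 then takes four more steps:

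1. Bésineau's theorem gives a limiting distribution on $\mathbb Z$ for $f(n+t)-f(n)$.
2. An induction shows that the largest atom of these distributions occurs for some $t<q$.
3. A case analysis of carries finds this atom for a particular family of functions $f$.
4. A tail estimate shows that the rates converge to it as $M\to\infty$.

This exhibits each rational in $(0,1)$ as a limit of rates.

### What is new

We prove Theorems 1 and 2 from the Fact alone. The four steps above are replaced by one finite count (Lemma 4). That count holds for all pairs of letters, so we never need the distribution of $f(n+t)-f(n)$, and $M$ stays fixed. A few more lines give exact values.

**Theorem 3.** *Every rational number in $(0,1)$ equals $\delta_\sigma$ for an explicit primitive constant length substitution $\sigma$.*

To my knowledge, Theorem 3 is new.

Some ingredients are borrowed. Getting recurrence from repeated substitution blocks is the idea of [1]. Splitting a correlation according to the last digit goes back to Mahler [3]. Our examples, like those of [6, Proposition 4.2], use digit values with one flat stretch and otherwise distinct increments. Ours also return to their starting value, which is what makes the rate exactly computable.

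## 2. Proof of Theorem 2

**The substitution.** Strong $q$-additivity gives
$$u_{nq^r+j}=u_n+u_j\qquad(n,r\ge0,\ 0\le j<q^r). \tag{2}$$
Let $G$ be the subgroup of $\mathbb Z/M\mathbb Z$ generated by $u_0,\dots,u_{q-1}$. On the alphabet $G$ define
$$\sigma(a)=(a+u_0)(a+u_1)\cdots(a+u_{q-1}).$$
By (2), we have $\sigma^r(a)=(a+u_0)\cdots(a+u_{q^r-1})$ and
$$u=\sigma^r(u_0)\,\sigma^r(u_1)\,\sigma^r(u_2)\cdots. \tag{3}$$
The letters $u_j$ with $j<q^r$ are the sums of $r$ terms from $\{u_0=0,u_1,\dots,u_{q-1}\}$. For large $r$ these sums exhaust the finite group $G$. Hence $\sigma$ is primitive and, by (3), the subwords of $u$ are exactly the legal words. Thus $X_{f,M}=X_\sigma$.

By the Fact, this subshift is uniquely ergodic, and $\mu([w])$ is the density of the occurrences of $w$ in $u$. In particular $\gamma(t)$ exists, and
$$\gamma(t)=\sum_{a\in G}\mu([a]\cap S^{-t}[a]).$$
By (2), the letters at positions $nq^r+j$ and $(n+t)q^r+j$ agree if and only if $u_n=u_{n+t}$. Therefore
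$$\gamma(tq^r)=\gamma(t). \tag{4}$$

**Upper bounds.** Suppose (1) holds. Summing it over the sets $A=[a]$, $a\in G$, gives $c\le\liminf_r\gamma(t_r)$. So the rate is at most $\sup_{t\geq1}\gamma(t)$. By (4), any constant along $(tq^r)$ is at most $\gamma(t)$.

**Lower bound.** It remains to prove (1) with $c=\gamma(t)$ and $t_r=tq^r$. First let $A=\bigcup_{w\in W}[w]$, where $W$ is a set of words of the same length. Fix $\varepsilon>0$. By the Fact, for large $r$ every word $\sigma^r(a)$ contains at least $(\mu(A)-\varepsilon)q^r$ occurrences of words of $W$.

If $u_n=u_{n+t}$, then blocks number $n$ and $n+t$ in (3) are identical. Each occurrence in block $n$ is then repeated $tq^r$ places later. Such $n$ have density $\gamma(t)$, so for large $r$,
$$\mu(A\cap S^{-tq^r}A)\ge\gamma(t)\,(\mu(A)-\varepsilon).$$

This proves (1) for these sets and, by invariance, for their shifts. So it holds for every set that depends on finitely many coordinates. Any measurable $B$ can be approximated in measure by such sets $A$, and
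$$|\mu(A\cap S^{-n}A)-\mu(B\cap S^{-n}B)|\le2\mu(A\triangle B)\quad\text{for all } n.$$
Hence (1) holds for $B$ too. ∎

## 3. Proofs of Theorems 1 and 3

Fix integers $k\ge2$ and $m\ge1$. Put $q=k+2m+1$ and $M=m^2+m+1$, and let
$$(d_1,\dots,d_{q-1})=(m,\,m-1,\,\dots,\,1,\ \underbrace{0,\dots,0}_{k},\ -1,\,-2,\,\dots,\,-m).$$
Let $f$ be the strongly $q$-additive function with digit values $f(j)=d_1+\dots+d_j$ for $0\le j<q$. These values satisfy
$$f(0)=f(q-1)=0,\qquad 0\le f(j)\le \frac{m(m+1)}2<\frac M2 .$$
Since $d_m=1$, the group $G$ is all of $\mathbb Z/M\mathbb Z$. The primitive substitution of Section 2 is
$$\sigma(a)=(a+f(0))(a+f(1))\cdots(a+f(q-1)).$$
By Theorem 2 and (4),
$$\delta_\sigma=\sup_{t\ge1}\gamma(t)=\sup_{t\ge 1,\ q\nmid t}\gamma(t). \tag{5}$$

For $0<i<q$, let $N_i(a,b)$ be the number of places where $\sigma(a)$ agrees with $\sigma(b)$ shifted by $i$:
$$N_i(a,b)=\#\{0\le j<q-i:\ a+f(j)\equiv b+f(j+i)\pmod M\}.$$
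Write $x^+=\max(x,0)$.

**Lemma 4.** *We have $N_i(a,a)\le1+(k-i)^+$, and $N_i(a,b)\le1$ if $a\ne b$.*

*Proof.* Put $D(j)=f(j+i)-f(j)$ for $0\le j<q-i$. For $j\ge1$,
$$D(j)-D(j-1)=d_{j+i}-d_j\le0 .$$
Equality holds only when $d_j$ and $d_{j+i}$ both lie in the run of zeros. This happens for $(k-i)^+$ values of $j$, and then $D(j)=d_{j+1}+\dots+d_{j+i}=0$. So $D$ takes the value $0$ at most $1+(k-i)^+$ times, and every other value at most once. Since $|D(j)|<M/2$, the same is true modulo $M$. Finally, $N_i(a,b)$ counts the $j$ with $D(j)\equiv a-b$. ∎

**Proof of Theorem 1.** Let $t=qs+i$ with $s\ge0$ and $0<i<q$. Cut $u$ into the blocks $\sigma(u_0),\sigma(u_1),\dots$. Let $C_n$ be the number of positions $p$ in block $n$ with $u_p=u_{p+t}$. The mean value of $C_n$ over $n$ is $q\gamma(t)$.

Translation by $t$ sends the first $q-i$ positions of block $n$ to the end of block $n+s$. It sends the other $i$ positions to the start of block $n+s+1$. Hence
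$$C_n=N_i(u_n,u_{n+s})+N_{q-i}(u_{n+s+1},u_n). \tag{6}$$
By Lemma 4,
$$C_n\le 2+(k-i)^++\bigl(k-(q-i)\bigr)^+\le k+1. \tag{7}$$
Indeed, each positive part is at most $k-1$, and if both are nonzero then their sum is $2k-q\le k-1$.

For $t=1$ we have $C_n\ge N_1(u_n,u_n)=k$, because exactly $k$ of the $d_j$ vanish modulo $M$. So (5) and (7) give
$$\frac kq\le\delta_\sigma\le\frac{k+1}q .$$
For odd $q\ge5$ we may take any $k\in\{2,4,\dots,q-3\}$. Every point of $[0,1]$ is therefore within $3/q$ of a rate, and $q$ can be arbitrarily large. ∎

**Proof of Theorem 3.** We show that the same substitution has
$$\delta_\sigma=\frac{k}{q-1}=\frac{k}{k+2m}.$$
A fraction $x/y$ with integers $0<x<y$ is then obtained from $k=2x$ and $m=y-x$.

Since $f(0)=f(q-1)$, we have $N_{q-1}(a,b)=\mathbf 1_{\{a=b\}}$. For $t=1$, equation (6) therefore reads $C_n=k+\mathbf 1_{\{u_n=u_{n+1}\}}$. Taking means gives $q\gamma(1)=k+\gamma(1)$. Thus $\delta_\sigma\ge\gamma(1)=k/(q-1)$.

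For the reverse inequality, let $t=qs+i$ as before. We claim that
$$C_n\le k+\mathbf 1_{\{u_n=u_{n+s+1}\}}.$$
If $u_n=u_{n+s+1}$, this is (7). Suppose $u_n\ne u_{n+s+1}$. When $i=1$, the first term in (6) is at most $k$ by Lemma 4, and the second is $0$. When $i\ge2$, Lemma 4 bounds the two terms by $k-1$ and $1$, since $k\ge2$. This proves the claim.

Taking means gives $q\gamma(t)\le k+\gamma(s+1)\le k+\delta_\sigma$. By (5), $q\delta_\sigma\le k+\delta_\sigma$, so $\delta_\sigma\le k/(q-1)$. ∎

**Examples.** For $k=2$ and $m=1$, the substitution
$$0\mapsto01110,\qquad 1\mapsto12221,\qquad 2\mapsto20002$$
has rate exactly $1/2$. For $k=m=2$, the substitution given by $0\mapsto0233320$ and its translates modulo $7$ has rate exactly $1/3$.
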